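\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}

\title{A short proof of the Merry--Uljarevi\'c maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Merry and Uljarevi\'c proved that Floer cylinders of bounded energy stay in a
compact set when the Hamiltonians are one-homogeneous at infinity and have no
periodic orbits there. We prove their theorem using only Gronwall's inequality
and the mean value inequality for subharmonic functions on $\R^3$. The proof
needs no Aleksandrov maximum principle, bubbling analysis or monotonicity
lemma, and it gives a bound that is linear in the energy.
\end{abstract}

\section{The theorem}\label{sec:thm}

Let $(\Sigma,\alpha)$ be a closed contact manifold. On the symplectisation
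$S\Sigma=\Sigma\times(0,\infty)$, with points $(x,r)$, put $\lambda=r\alpha$
and $Y=r\partial_r$. The maps $(x,r)\mapsto(x,\tau r)$, $\tau>0$, are called
\emph{dilations}. Let $(M,\omega)$ be a symplectic manifold which is the union
of a compact domain $M_1$ with boundary $\Sigma$ and the \emph{end}
$(\Sigma\times[1,\infty),d\lambda)$. We extend $r$ to a locally Lipschitz
function on $M$ by setting $r=1$ on $M_1$.

Let $H_{s,t}$ and $J_{s,t}$ be smooth families of Hamiltonians and almost
complex structures on $M$, where $s\in\R$ and $t\in S^1=\R/\mathbb Z$. Both are
independent of $s$ for $s\le0$ and for $s\ge1$. With the sign conventions of
\cite{MU}, the Hamiltonian vector field $X=X_{s,t}$ is given by
$\omega(X,\cdot)=-dH$, and we require
\[
 \|v\|^2:=\omega(Jv,v)>0\qquad\text{for }v\ne0 .
\]
We make three assumptions.
\begin{enumerate}
\item[(a)] On the end, $H_{s,t}=r\,h_{s,t}(x)+c_{s,t}$ with constants
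$c_{s,t}$, and $J_{s,t}$ is dilation invariant.
\item[(b)] For $s=0$ and $s=1$, the time-one map of the Hamiltonian
$(r\,h_{s,t})_{t\in S^1}$ on $S\Sigma$ has no fixed point.
\item[(c)] On the end, $dQ_{s,t}\circ J_{s,t}=\lambda$ for some functions
$Q_{s,t}=r\,q_{s,t}(x)$.
\end{enumerate}
In (c) we have $Q=dQ(Y)=-\lambda(JY)=\|Y\|^2$. So $q$ is positive, smooth in
$(s,t,x)$, and independent of $s$ wherever $J$ is.

A \emph{Floer cylinder} is a smooth map $u\colon\R\times S^1\to M$ such that
\begin{equation}\label{eq:floer}
 u_s+J(u_t-X)=0,\qquad\text{or equivalently}\qquad u_t=Ju_s+X .
\end{equation}
Here $u_s$ and $u_t$ are the partial derivatives of $u$. The \emph{energy} of
$u$ is $\int_{\R\times S^1}\|u_s\|^2\,ds\,dt$.

\begin{theorem}\label{thm:main}
Assume \textup{(a)}, \textup{(b)} and \textup{(c)}. There is a constant
$C=C(H,J)$ such that every Floer cylinder $u$ of energy at most $E$ satisfies
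\[
 r(u(s,t))\le C(1+E)\qquad\text{for all }(s,t)\in\R\times S^1 .
\]
\end{theorem}

This contains the extended maximum principle of Merry and Uljarevi\'c
\cite[Theorems 1.1 and 3.10]{MU}, which asserts a bound
$r\circ u\le r_0(E,H,J)$ under stronger hypotheses. Indeed, their Hamiltonians
are as in (a). They assume that the time-one contactomorphisms of $h_{0,t}$ and
$h_{1,t}$ have no fixed points in $\Sigma$. The maps in (b) cover these
contactomorphisms, so (b) holds. On the end, their almost complex structures
are of \emph{twisted SFT type}. This means that, for some $Q=rq>0$, the
structure $J$ respects the splitting
\[
 T(S\Sigma)=\langle X_Q,Y\rangle\oplus(\ker\lambda\cap\ker dQ).
\]
On the first summand $JX_Q=Y$ and $JY=-X_Q$, the signs being forced by
$\omega(Jv,v)>0$. On the second, $J$ is the lift of a complex structure on
$\ker\alpha$. Such a $J$ is dilation invariant, and it satisfies (c) because
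$dQ(Y)=Q=\lambda(X_Q)$ and $dQ(X_Q)=0=\lambda(Y)$. The other hypotheses of
\cite{MU}, namely $\partial_sH\ge0$ and non-degeneracy of the periodic orbits,
will not be needed.

\section{Earlier proofs, and what is new}

The classical maximum principle \cite{Vit} treats constant $h$. It was extended
to Reeb-invariant $h$ by Ritter \cite{Rit} and Uljarevi\'c \cite{Ulj}. For
general $h$, I know of three methods. Each combines an estimate for loops,
which comes from (b), with a substantial analytic tool.

\begin{itemize}
\item Merry and Uljarevi\'c \cite{MU} derive an elliptic inequality for
$\log Q(u)$ whose right-hand side is bounded only in $L^2$. They bound the
length of the components of $u^{-1}\{r>T\}$ and then, following Abbondandolo
and Schwarz \cite{AS}, apply the Aleksandrov maximum principle.

\item Bro\'ci\'c and Cant \cite[\S2.2.5]{BC} gave the simplest argument known
to me; see \cite{Cant} for continuation cylinders and \cite[\S2.7.5]{AAC} for
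non-exact $M$. It does not need (c), but it takes as input a uniform bound on
$du$ in a dilation invariant metric. That bound is proved separately by
bubbling analysis, so it rests on the compactness theory of pseudoholomorphic
curves. When $M$ contains holomorphic spheres, as Theorem~\ref{thm:main}
allows, an energy bound need not give a global bound on $du$.

\item Groman \cite{Gro} obtains $C^0$ bounds in a much more general setting by
applying the monotonicity lemma to the graph of $u$, after controlling the
geometry of a metric on $\R\times S^1\times M$. See \cite[\S4]{GPS} for
homogeneous Hamiltonians.
\end{itemize}

The contribution of this note is a proof that uses none of these tools. The key
observation is that $p=Q(u)$ itself satisfies the pointwise inequality
\[
 \Delta p\ge-K^2p ,
\]
with $K$ independent of $u$. The formula for $\Delta p$, which is already in
\cite{MU}, contains the positive term $\|u_s\|^2$. In \cite{MU} this term is
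used up in passing to $\log p$. If it is kept, it absorbs all the first-order
error terms by completing a square. Then $p(s,t)e^{Ky}$ is a subharmonic
function of three variables, and it suffices to bound the \emph{average} of
$p$. No pointwise bound on $du$ is needed. I have not seen the resulting linear
dependence on $E$ stated in this setting.

The general plan, an integral bound from non-resonance followed by a linear
elliptic estimate, goes back to Floer and Hofer's treatment of asymptotically
quadratic Hamiltonians on $\mathbb C^n$ \cite{FH}; see also \cite{CFH}. Adding
a variable to remove a zeroth-order term is a classical device. Estimate
\eqref{eq:loop} below is a quantitative form of the loop estimates in
\cite[Lemma 3.6]{MU} and \cite{BC}, and we prove it directly.

Section~\ref{sec:proof} is the complete proof of Theorem~\ref{thm:main}.
Section~\ref{sec:extra}, which is not needed for it, shows that the linear
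bound is sharp and that (c) can be removed by another elementary argument.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We use one classical fact: a function on $\R^3$ which is locally a maximum of
finitely many smooth functions with non-negative Laplacian is subharmonic, so
its value at the centre of a ball is at most its average over the ball.

The letters $c,C$ denote positive constants, which may change from line to line
but never depend on $u$, $E$, $s$ or $t$. The operators $\nabla$ and $\Delta$
are Euclidean. Put $R=r\circ u\ge1$. For a family of functions $F_{s,t}$, write
$F(u)$ for the function $(s,t)\mapsto F_{s,t}(u(s,t))$.

Fix a metric $g_\Sigma$ on $\Sigma$, and let $|\cdot|$ be the norm of the
complete, dilation invariant metric $g_\Sigma+(d\log r)^2$ on $S\Sigma$. Call
$F$ \emph{homogeneous} if $F=r\,f_{s,t}(x)$, where $f$ is smooth and
independent of $s$ for $s\le0$ and for $s\ge1$. On the end, $X$, $J$ and
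$\omega/r$ are dilation invariant. By compactness of
$[0,1]\times S^1\times\Sigma$, we therefore have there $|X|+|J|\le C$ and
$\|v\|^2\ge cr|v|^2$, and $|\partial_sF|+|\partial_tF|+|dF|\le Cr$ for each
homogeneous $F$. By \eqref{eq:floer} and the chain rule, on the open set
$\{R>1\}$ this gives
\begin{equation}\label{eq:basic}
 \|u_s\|^2\ge cR|u_s|^2,\qquad |u_t-X|\le C|u_s|,\qquad
 |\nabla(F(u))|\le CR\,(1+|u_s|).
\end{equation}

\subsection*{Step 1: $R$ is bounded by its local average}

On $\{R>1\}$ let $p=Q(u)$. By \eqref{eq:floer} and (c),
\[
 \partial_sp=-\lambda(u_t)+A(u),\qquad \partial_tp=\lambda(u_s)+B(u),
\]
where $A=\partial_sQ+\lambda(X)$ and $B=\partial_tQ+dQ(X)$ are homogeneous.
Moreover, since $|dH|\le Cr$,
\begin{equation}\label{eq:area}
 \partial_t\big(\lambda(u_s)\big)-\partial_s\big(\lambda(u_t)\big)
 =\omega(u_t,u_s)=\|u_s\|^2-dH(u_s)\ge R\,\big(c|u_s|^2-C|u_s|\big).
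\end{equation}
Applying \eqref{eq:basic} to $A$ and $B$, we obtain
\[
 \Delta p=\omega(u_t,u_s)+\partial_s\big(A(u)\big)+\partial_t\big(B(u)\big)
 \ge R\,\big(c|u_s|^2-C|u_s|-C\big).
\]
The quadratic polynomial in $|u_s|$ on the right is bounded below, and
$R\le p/\min q$. Hence $\Delta p\ge-K^2p$ for a constant $K$ independent of
$u$.

Fix $b>\max q$. Put $\rho=\max(p,b)$ on $\{R>1\}$ and $\rho=b$ on $\{R=1\}$.
Then $(\min q)R\le\rho\le bR$, and $\rho=b$ on a neighbourhood of $\{R=1\}$.
Regard $t$ as a real variable and let $y$ be a third one. Both $p\,e^{Ky}$ and
$b\,e^{Ky}$ have non-negative Laplacian in $(s,t,y)$, so $\rho(s,t)e^{Ky}$ is
subharmonic on $\R^3$. The mean value inequality on the unit ball about
$(s_0,t_0,0)$ gives
\begin{equation}\label{eq:mean}
 R(s_0,t_0)\le C\int_{s_0-1}^{s_0+1}\int_{S^1}R(s,t)\,dt\,ds .
\end{equation}

\subsection*{Step 2: the average of $R$ is bounded by the energy}

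Taking $F=r$ in \eqref{eq:basic} and using $|u_s|\le1+|u_s|^2$, we get
$|\nabla R|\le C(R+\|u_s\|^2)$ on $\{R>1\}$. Along any segment $R$ is
Lipschitz, and where it takes its minimal value $1$ its derivative vanishes
whenever it exists. So Gronwall's inequality gives, for every segment $\gamma$
of length at most $2$ in $\R\times S^1$,
\begin{equation}\label{eq:gronwall}
 \max_\gamma R\le C\Big(\min_\gamma R+\int_\gamma\|u_s\|^2\Big).
\end{equation}

Let $\En(s)=\int_{S^1}\|u_s(s,t)\|^2dt$, so that $\int_\R\En\le E$. We claim
that
\begin{equation}\label{eq:loop}
 \max_tR(s,t)\le C\big(1+\En(s)\big)\qquad\text{for }s\notin(0,1).
\end{equation}
By \eqref{eq:gronwall} it suffices to prove this bound for $m=\min_tR(s,t)$. We
may assume $m>1$, so that the loop $u(s,\cdot)$ lies in the end. Let $\phi_t$,
$t\in[0,1]$, be the Hamiltonian flow of $r\,h_{s,t}$ on $S\Sigma$. It is one of
the two flows in (b), and it commutes with dilations. By compactness of
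$\Sigma$ and by (b), we have $|d\phi_t^{-1}|\le C$ and
$\operatorname{dist}(z,\phi_1^{-1}(z))\ge c$ for all $z\in S\Sigma$. The path
$t\mapsto\phi_t^{-1}(u(s,t))$ joins $z=u(s,0)$ to $\phi_1^{-1}(z)$, with
velocity $d\phi_t^{-1}(u_t-X)$. By Cauchy--Schwarz and \eqref{eq:basic},
\[
 c^2\le C\int_{S^1}|u_t-X|^2\,dt\le\frac{C\,\En(s)}{m}.
\]
Thus $m\le C\En(s)$, which proves \eqref{eq:loop}.

Now let $s\in\R$ be arbitrary. One of the intervals $[s-2,s-1]$ and $[s+1,s+2]$
misses $(0,1)$, and it contains a point $s'$ with $\En(s')\le E$. Apply
\eqref{eq:loop} at $s'$, and \eqref{eq:gronwall} to the segment from $(s',t)$
to $(s,t)$:
\[
 R(s,t)\le C\Big(1+E+\int_\R\|u_s(\sigma,t)\|^2\,d\sigma\Big).
\]
Integrating over $t$ gives
\begin{equation}\label{eq:L1}
 \int_{S^1}R(s,t)\,dt\le C(1+E)\qquad\text{for all }s\in\R .
\end{equation}
Inequalities \eqref{eq:mean} and \eqref{eq:L1} prove
Theorem~\ref{thm:main}.\qed

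\section{Two complements}\label{sec:extra}

\subsection*{The linear bound is sharp}

Take $M=\mathbb C$ with its standard area form, $r=|z|^2/2$ and $J=-i$. Let
$H=a(s)r$, where $a$ is smooth, $a=1$ for $s\le0$ and $a=-1$ for $s\ge1$. Then
$X=a(s)iz$, and (a), (b), (c) hold with $Q=r/2$. For every $\tau>0$ the map
$u(s,t)=\tau\exp\int_0^sa$ is a Floer cylinder of finite, positive energy. Both
its energy and $\max r\circ u$ are proportional to $\tau^2$. So in the
generality of Theorem~\ref{thm:main}, which allows non-monotone homotopies, the
order of growth in $E$ cannot be improved.

\subsection*{Arbitrary dilation invariant almost complex structures}

Bro\'ci\'c and Cant allow almost complex structures that do not satisfy (c).
This larger class can also be handled without bubbling analysis.

\begin{theorem}
Theorem~\ref{thm:main} holds without assumption \textup{(c)}.
\end{theorem}

\begin{proof}
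Inequalities \eqref{eq:basic} and \eqref{eq:area} and all of Step 2 were proved
without (c). We replace the mean value inequality by the length--area argument
that underlies the monotonicity lemma (compare \cite{Sik,Gro}), applied
directly to the level sets of $R$.

Put $f=1+|u_s|$ on $\{R>1\}$. By \eqref{eq:area} we can fix $L\ge1$,
independent of $u$, such that
\begin{equation}\label{eq:L}
 \omega(u_t,u_s)+LR-R|u_s|\ge cRf^2\qquad\text{on }\{R>1\}.
\end{equation}
Given $s_0\in\R$, choose $s_-<s_0<s_+$ with $|s_\pm-s_0|\le1/L$ and
$\En(s_\pm)\le LE$. Let $Z=[s_-,s_+]\times S^1$. By \eqref{eq:L1} and
\eqref{eq:gronwall}, on $\partial Z$ we have $R\le R_0:=C_0(1+E)$, for a
constant $C_0\ge1$. It suffices to show that $R\le CR_0$ on $Z$, with $C$
independent of $s_0$.

Let $N=\Sigma\times[-1,1]\times S^1$, with points $(x,\sigma,t)$ and the
product metric, and let $\beta=\alpha-\sigma\,dt$. Like any one-form on a
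compact manifold, $\beta$ is a finite sum $\sum a_i\,db_i$ with smooth
functions $a_i,b_i$. So every loop $\gamma$ in $N$ satisfies
\begin{equation}\label{eq:iso}
 \Big|\int_\gamma\beta\Big|
 =\Big|\sum_i\int_\gamma\big(a_i-a_i(\gamma(0))\big)\,db_i\Big|
 \le C\operatorname{length}(\gamma)^2 .
\end{equation}
On the open set $U=Z\cap\{R>R_0\}$ write $u=(x,R)$, and define
\[
 \mu=\log R,\qquad w=(x,L(s-s_0),t)\colon U\to N,\qquad
 \theta=R\,w^*\beta=u^*\lambda-L(s-s_0)R\,dt .
\]
Then $|dw|+|\nabla\mu|\le Cf$ by \eqref{eq:basic}. Since
$|\partial_sR|\le R|u_s|$ and $L|s-s_0|\le1$, inequality \eqref{eq:L} gives
\[
 d\theta(\partial_t,\partial_s)
 =\omega(u_t,u_s)+LR+L(s-s_0)\,\partial_sR\ge cRf^2 .
\]

By Sard's theorem, almost every $k>k_0:=\log R_0$ is a regular value of $\mu$.
For such $k$, the set $Z_k=\{\mu\ge k\}\subset U$ is a compact surface with
boundary $\{\mu=k\}$. Let $\ell(k)$ be the integral of $f$ over $\partial Z_k$
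with respect to Euclidean arclength. Since $R\ge e^k$ on $Z_k$, with equality
on the boundary, Stokes' theorem and \eqref{eq:iso} give
\begin{equation}\label{eq:stokes}
 c\int_{Z_k}f^2\le e^{-k}\Big|\int_{Z_k}d\theta\Big|
 =\Big|\int_{\partial Z_k}w^*\beta\Big|\le C\,\ell(k)^2 .
\end{equation}
On the other hand, the coarea formula gives
\begin{equation}\label{eq:coarea}
 \psi(k):=\int_k^\infty\ell=\int_{Z_k}f\,|\nabla\mu|\le C\int_{Z_k}f^2 .
\end{equation}
By \eqref{eq:basic}, $\int_Uf^2\le2\operatorname{area}(Z)+CE/R_0\le C$, so
$\psi\le C$. The function $\psi$ is absolutely continuous and non-increasing,
and \eqref{eq:stokes} and \eqref{eq:coarea} give $\psi\le C(\psi')^2$ almost
everywhere. Hence $(\sqrt\psi\,)'\le-c$ almost everywhere on $\{\psi>0\}$, and
so $\psi$ vanishes on $[k_0+C_1,\infty)$ for a constant $C_1$. For almost every
$k$ in this interval $\ell(k)=0$, and then the open set $\{\mu>k\}$ is empty by
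\eqref{eq:stokes}. Therefore $R\le e^{C_1}R_0$ on $Z$.
\end{proof}

\end{document}
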